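\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\nt}{nt}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\mw}{\mathbf{w}}
\newcommand{\mmu}{\mathbf{u}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
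\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Topology of moduli spaces of sheaves on bielliptic surfaces
via pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Piskunov's theorems on moduli spaces of sheaves
with admissible Mukai vector on a bielliptic surface. The first two Betti
numbers of the moduli space, of its fixed-determinant locus and of its
Albanese fiber all follow, by the K\"unneth formula, from one statement:
every connected finite \'etale cover of the moduli space has $b_1=4$ and
$b_2=9$. To prove it we replace the Jacobian of a curve by the space of
pairs of distinct points on the curve, which has the same rational
cohomology in degrees at most two. As the curve moves on the surface,
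these pairs sweep out a projective bundle whose cohomology can be read
off. Pairs of points also give the surjection on fundamental groups. No
monodromy computation is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On a surface of Kodaira dimension zero, a moduli space of stable sheaves
often resembles a Hilbert scheme of points. For abelian surfaces this was
made precise by Yoshioka \cite{Yos01}, who also described the Albanese
fibers. For Enriques surfaces, Sacc\`a \cite{Sac19} studied the topology
of moduli spaces of one-dimensional sheaves through their fibration in
Jacobians. For bielliptic surfaces, Nuer \cite{Nue25} settled
nonemptiness, singularities and wall crossing, and asked for the Betti
numbers and fundamental groups.

Piskunov \cite{Pis26} computed the first two Betti numbers for a large
class of Mukai vectors, which he calls admissible. His proof adapts
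Sacc\`a's method. It compares the Leray spectral sequences of a family of
Prym varieties and of a family of Jacobians with those of the universal
curves. This requires the invariant cycle theorem, Deligne's degeneration
and semisimplicity theorems, irreducibility of the monodromy on vanishing
cycles, and an analysis of nodal Prym varieties by means of Seshadri
constants. The Albanese map is handled by a structure theorem for klt
varieties with nef anticanonical class, and the fundamental group by
Leibman's sequence and the Zariski--Lefschetz theorem.

We prove the same theorems without any of these tools. Let $\Conf(Z)$ be
the space of unordered pairs of distinct points of a variety $Z$. For a
smooth projective curve $C$, the Abel--Jacobi map $\Conf(C)\to\Pic^2(C)$
is an isomorphism on rational cohomology in degrees at most two. So in
these degrees a family of Jacobians can be traded for a family of spaces
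$\Conf(C)$, whatever its monodromy is. For a very ample system on a
surface $S$, the latter family is a projective bundle over $\Conf(S)$.
Isogenies do not change rational cohomology, so the same computation
applies to all \'etale covers of the moduli space. The fixed-determinant
locus and the Albanese fiber are direct factors of such covers, and they
need no separate treatment.

Several ingredients come from earlier work. Relative Hilbert schemes of
points on curves, viewed as projective bundles over Hilbert schemes of
the surface, are used together with the decomposition theorem to compute
stable Betti numbers by Pi, Shen, Si and Zhang \cite{PSSZ24}; see also
\cite{SZ25}. Our comparison is an elementary version of this idea in
degree two. We cross the discriminant by passing to weight two, as in
\cite{Sac19,Pis26}. Splitting the Albanese map by translations and twists
is Yoshioka's device \cite{Yos01}, and Lemma~\ref{lem:preimage} is in the
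spirit of Nori's weak Lefschetz theorem \cite{Nor83}. Like \cite{Pis26},
we rely on Nuer's general theory, on a dimension bound of Yuan
\cite{Yua23} and, for the Calabi--Yau statement, on a theorem of Oguiso
and Schr\"oer \cite{OS11}. The deductions of smoothness and of the
Calabi--Yau cover are close to those in \cite{Pis26}. No result of that
paper is assumed.

\subsection*{Main results}

Let $S$ be a bielliptic surface with canonical cover $\pi\colon X\to S$.
For an admissible Mukai vector $\mv$, write $M=M^\circ_{H,S}(\mv)$ for the
distinguished component of the moduli space and $M(L)=M_{H,S}(\mv,L)$ for
a component of its fiber over $L$ under the determinant map. Let $F$ be a
fiber of the Albanese map of $M(L)$. These objects and the integers
$\lambda_S$, $\ell(\mv)$ are defined in Sections~\ref{sec:prelim}
and~\ref{sub:admissible}. The first two theorems are Theorems A and B of
\cite{Pis26}; the word ``abelian'' in A(2) is a small addition.

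\begin{maintheorem}\label{thm:A}
Let $\mv$ be primitive and admissible, and let $H$ be $\mv$-generic.
\begin{enumerate}
\item The pair $(b_1,b_2)$ equals $(0,3)$ for $F$, $(2,4)$ for $M(L)$,
and $(4,9)$ for $M$.
\item If $\mv$ has rank zero, then $\pi_1(M(L))$ is an abelian quotient
of $\pi_1(S)$.
\item If $\lambda_S=\ell(\mv)=1$, then $M$ is birational to
$\Pic^0(S)\times\Hilb^{\mv^2/2}(S)$. If in addition $\pi^*H$ is
$\pi^*\mv$-generic, then $M$ is a smooth irreducible projective variety of
dimension $\mv^2+1$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
For $\mv$ and $H$ as in Theorem~\ref{thm:A}, the Hodge structure $H^2(F)$
is pure of type $(1,1)$, and $H^0(F,\Omega_F^{[2]})=0$. When
$\lambda_S=\ell(\mv)=1$, some finite quasi-\'etale cover of $F$ is
Calabi--Yau in the sense of \cite[Definition~1.3]{GGK19}, and $\cT_F$ is
strongly stable.
\end{maintheorem}

All the Betti and Hodge numbers above come from the next statement.

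\begin{maintheorem}\label{thm:C}
For $\mv$ and $H$ as in Theorem~\ref{thm:A}, every connected finite
\'etale cover $M'$ of $M$ has $b_1(M')=4$ and $b_2(M')=9$. Moreover
$H^2(M')$ is pure with $h^{2,0}=1$.
\end{maintheorem}

\subsection*{Open questions}

Our proof touches two of the questions listed in \cite{Pis26}.
\begin{enumerate}
\item \textbf{Fundamental groups.} In rank zero, Theorem~\ref{thm:A}(2)
gives a surjection $H_1(S,\zz)\to\pi_1(M(L))$. We do not compute its
kernel.
\item \textbf{Irreducibility.} Proposition~\ref{prop:big} shows that the
whole moduli space is irreducible for admissible vectors of rank zero.
We say nothing about vectors that are not admissible.
\end{enumerate}

\subsection*{Organization of the text}

Section~\ref{sec:prelim} states the results we quote and constructs three
\'etale covers. Section~\ref{sec:orbits} relates $M$ to a relative
Jacobian and to the Hilbert scheme. The argument with pairs of points
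occupies Sections~\ref{sub:pi1} and~\ref{sub:covers}, and the remaining
assertions are deduced in Sections~\ref{sub:betti} and~\ref{sub:hodge}.
Appendix~\ref{app} contains four standard lemmas.

\subsection*{Conventions and Notations}

We work over $\cc$. Cohomology has rational coefficients and carries
Deligne's mixed Hodge structure \cite{Del}. An open subset is \emph{big}
if its complement has codimension at least two. As in \cite{Pis26}, for a
primitive Mukai vector a generic polarization is in particular one for
which all semistable sheaves are stable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bielliptic surfaces}

\subsubsection{Divisors}

We recall some facts from \cite{Ser90} and \cite[Section~2]{Nue25}. Write
$S=(A\times B)/G$, where $A,B$ are elliptic curves, $G$ acts on $A$ by
translations and $B/G\cong\ps^1$. The projection $p\colon S\to E=A/G$ is
the Albanese map, and we identify $\widehat E=\Pic^0(E)$ with $\Pic^0(S)$.
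One has $b_1(S)=b_2(S)=2$ and $p_g(S)=0$. Let $k\in\{2,3,4,6\}$ be the
order of $K_S$ and put $\lambda=\lambda_S=|G|/k$. The canonical cover
$\pi\colon X\to S$ has degree $k$, and $X$ is an abelian surface.

The lattice $\Num(S)$ has a basis $A_0,B_0$ with $A_0^2=B_0^2=0$ and
$A_0B_0=1$. The fibers of $S\to B/G$ and of $p$ have classes $kA_0$ and
$\lambda B_0$. Effective classes have nonnegative coordinates. For
$L\equiv aA_0+bB_0$ put $\nt(L)=\min(a,b)$. If $\nt(L)\geq3$, then
$L^2\geq18$ and $L\cdot C\geq3$ for every curve $C$. Hence $L$ is very
ample by Reider's theorem \cite{Rei88}, and $h^0(L)=ab$.

\subsubsection{Linear systems}\label{sub:linear}

Fix $c\in H^2(S,\zz)$ with $c\equiv aA_0+bB_0$ and $a,b\geq3$. Curves of
class $c$ have arithmetic genus $g=ab+1$. They form a $\ps^{g-2}$-bundle
$\BB$ over the genus one curve $P=\Pic^c(S)$. Let $U\subset V\subset\BB$
be the open sets of smooth curves and of curves with at most one
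singular point, that point being a node. Put $\Delta=V\setminus U$. A
subscript $L$ denotes the fiber over $L\in P$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item A general pencil in $|L|$ lies in $V_L$ and meets $\Delta$. In
particular $V_L$ is big in $|L|$.
\item Every curve in $V$ is integral.
\item For each connected finite \'etale cover $P'\to P$, the set
$\Delta\times_PP'$ is an irreducible divisor in $V\times_PP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A general pencil is a Lefschetz pencil \cite[Section~2.1]{Voi03}. By
an Euler characteristic count it has $L^2+4(g-1)>0$ singular members.

(2) Suppose $C=C_1+C_2$ with $C_i\equiv a_iA_0+b_iB_0$ effective and
nonzero. Then $C_1C_2=a_1b_2+a_2b_1$. This is at least $b$ if
$a_1,a_2>0$, and at least $a$ otherwise. But $C\in V$ forces
$C_1C_2\leq1$.

(3) By very ampleness, the pairs consisting of a point of
$\BB\times_PP'$ and a singular point of the corresponding curve form a
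projective bundle over $P'\times S$. An open subset of this bundle maps
onto $\Delta\times_PP'$, which is a divisor by (1).
\end{proof}

\begin{lemma}\label{lem:preimage}
Let $\nu\colon S'\to S$ be a connected finite \'etale cover and let
$C\in V$. Then $\nu^{-1}(C)$ is irreducible.
\end{lemma}

\begin{proof}
Let $C_i$ be a component, of degree $e_i$ over $C$. The curve $\nu^*C$ is
nodal, and $C_i$ has at most $2e_i$ branches over the singular locus of
$C$. Hence $C_i\cdot(\nu^*C-C_i)\leq2e_i$ and
$C_i^2\geq e_iC^2-2e_i\geq16e_i$. Two different components would satisfy
$(C_1C_2)^2\leq4e_1e_2<C_1^2\,C_2^2$, against the Hodge index theorem.
\end{proof}

\subsection{Moduli spaces of semistable sheaves}

A Mukai vector is a triple $\mv=(r,c,s)$, recording the rank, the class
$c_1\in H^2(S,\zz)$ and $\mathrm{ch}_2=\chi$. If $c\equiv aA_0+bB_0$, we
write $(r,a,b,s)$ for its numerical class, to which primitivity refers.
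Then $\mv^2=2(ab-rs)$, and $\ell(\mv)=\gcd(r,a,kb/\lambda,ks)$ is the
divisibility of $\pi^*\mv$ \cite[Lemma~2.3]{Nue25}. Let $M_{H,S}(\mv)$ be
the Gieseker moduli space. Throughout this subsection $\mv$ is primitive,
$\mv^2\geq18$, $H$ is $\mv$-generic, and either $r>0$, or $r=0$ and
$a,b>0$.

\subsubsection{Quoted results}

\begin{theorem}[Nuer]\label{thm:nuer}
\begin{enumerate}
\item \cite[Theorem~1.2]{Nue25} The space $M_{H,S}(\mv)$ is projective
and normal, with terminal l.c.i.\ singularities and torsion canonical
bundle.
\item \cite[Proposition~10.5]{Nue25} Relative Fourier--Mukai transforms
along the two elliptic fibrations, and the twist by $A_0$, give
autoequivalences of $D^b(S)$ that send $(r,a,b,s)$ respectively to
\[
(r+\lambda a,\,a,\,b+\lambda s,\,s),\qquad
(r+kb,\,a+ks,\,b,\,s),\qquad
(r,\,a+r,\,b,\,s+b).
\]
\item \cite[Theorem~1.3 and the discussion after it]{Nue25} Suppose that a
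composition of these operations and their inverses takes $\mv$ to a
numerical class of positive rank. Then each irreducible component of
$M_{H,S}(\mv)$ is birational to a component of $M_{H',S}(\mw)$, for some
$\mw$ in that class and $H'$ generic.
\end{enumerate}
\end{theorem}

For the formulas in (2) see also \cite{Toc26}.

\begin{theorem}[Yuan {\cite[Corollary~1.3]{Yua23}}]\label{thm:yuan}
Let $C$ be a curve on a smooth projective surface $Y$, with
$K_Y\cdot C_j\leq0$ for all components $C_j$. The stack of semistable
sheaves with Fitting support $C$ and given Euler characteristic has
dimension at most $p_a(C)-1$.
\end{theorem}

Thus on $S$ the stable sheaves with given Fitting support $C$ form a
subset of dimension at most $p_a(C)$ in the moduli space.

\subsubsection{Smoothness and dimension}

The estimate below is due to Nuer \cite[Proposition~9.1]{Nue25}. We
include the argument because it also gives smoothness.

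\begin{lemma}\label{lem:sing}
The space $M_{H,S}(\mv)$ has pure dimension $\mv^2+1$, and its singular
locus has codimension at least four. It is smooth if $\ell(\mv)=1$ and
$\pi^*H$ is $\pi^*\mv$-generic.
\end{lemma}

\begin{proof}
At any point $\cF$ the dimension is at least
$\ext^1(\cF,\cF)-\ext^2(\cF,\cF)=\mv^2+1$, with equality and smoothness
if $\Ext^2(\cF,\cF)=0$. Suppose $\Ext^2(\cF,\cF)\neq0$. By Serre duality
and stability, $\cF\cong\cF\otimes K_S$. So $\cF=\pi_*\cG$ for a simple
sheaf $\cG$ on $X$, and $\pi^*\cF=\bigoplus_\sigma\sigma^*\cG$, where
$\sigma$ runs over the deck group. Under the hypotheses of the last
assertion this cannot happen, since the semistable sheaf $\pi^*\cF$ is
then stable.

In general, let $\mmu$ be the Mukai vector of $\cG$. Then
$\mmu-\sigma^*\mmu$ is a divisor class orthogonal to $\pi^*H$, so its
square is at most zero. Hence
$\mv^2=\sum_\sigma\langle\sigma^*\mmu,\mmu\rangle\geq k\mmu^2$. As
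$\ext^1(\cG,\cG)=\mmu^2+2$, such $\cF$ form a set of dimension at most
$\mv^2/2+2$. Its codimension is at least $\mv^2/2-1\geq8$.
\end{proof}

\subsubsection{Translations and twists}

Let $M$ be an irreducible component of $M_{H,S}(\mv)$. Translation by
$x\in A$ induces an automorphism $t_x$ of $S$. The abelian surface
$T=A\times\widehat E$ acts on $M$ by
$(x,\xi)\cdot\cF=t_x^*\cF\otimes p^*\xi$. Consider the morphism
\[
\mu\colon M\longrightarrow\Pic^c(S)\times\Pic^s(E),\qquad
\cF\longmapsto(\det\cF,\ \det Rp_*\cF).
\]

\begin{lemma}\label{lem:split}
The irreducible components of a fiber of $\det\colon M\to\Pic^c(S)$ are
disjoint and normal. Let $N$ be one of them, and let $F\subset N$ be a
connected component of a fiber of $\mu$. There are elliptic curves
$T_0,T_1\subset T$ such that the action maps
\[
T\times F\to M,\qquad T_1\times N\to M,\qquad T_0\times F\to N
\]
are finite \'etale covers. If $b_1(F)=0$, then the fibers of the Albanese
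map of $N$ are the $T_0$-translates of $F$.
\end{lemma}

\begin{proof}
For a line bundle $L$ on $S$, let $\varphi_L\colon A\to\widehat E$ be the
homomorphism $x\mapsto t_x^*L\otimes L^{-1}$. It is additive in $L$ and
depends only on the numerical class. It vanishes for a fiber of
$S\to B/G$, and for a fiber of $p$ it is an isogeny $\varphi$. Hence
$\lambda\varphi_L=b\varphi$ for $L\in\Pic^c(S)$. The complex $Rp_*\cF$ has
rank $\lambda a$ and degree $s$. It follows that
$\mu(t\cdot\cF)=\mu(\cF)+\rho(t)$, where
\[
\rho\colon T\to\widehat E\times\widehat E,\qquad
\rho(x,\xi)=\bigl(\varphi_L(x)+r\xi,\ s\varphi(x)+\lambda a\xi\bigr).
\]
Up to the factor $d\varphi$, the determinant of $d\rho$ is
$ab-rs=\mv^2/2\neq0$. So $\rho$ is an isogeny.

Now $T\times\mu^{-1}(y)\to M$ is the pullback of the finite \'etale map
$t\mapsto y+\rho(t)$ along $\mu$. Restricting to a connected component
gives the first cover. Let $\rho_1,\rho_2$ be the coordinates of $\rho$.
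Choose an elliptic curve $T_1$ on which $\rho_1$ is an isogeny, and let
$T_0$ be the identity component of $\ker\rho_1$; then $\rho_2$ is an
isogeny on $T_0$. The same argument, applied to $\det$ and $T_1$, shows
that the determinant fibers are normal and gives the second cover.
Applied to $N\to\Pic^s(E)$ and $T_0$, it gives the third.

The map $N\to\Pic^s(E)$ becomes a product after an \'etale base change.
So its Stein factorization is a map $N\to E'$ to a genus one curve, whose
fibers are the $T_0$-translates of $F$. If $b_1(F)=0$, every morphism from
$N$ to an abelian variety contracts these fibers and hence factors
through $E'$. Thus $N\to E'$ is the Albanese map.
\end{proof}

\section{Orbits of Mukai vectors}\label{sec:orbits}

\subsection{Admissible vectors and the relative Jacobian}
\label{sub:admissible}

\begin{definition}[\cite{Pis26}]
A vector $(0,c,s)$ is \emph{admissible} if $\nt(c)\geq3$. A vector of
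positive rank is \emph{admissible} if some autoequivalence of $D^b(S)$
takes it to an admissible vector $\mw$ of rank zero.
\end{definition}

In both cases $\mv^2\geq18$. From now on $\mv$ is primitive and admissible
and $H$ is $\mv$-generic. In rank zero, $M=M^\circ_{H,S}(\mv)$ is the
component of $M_{H,S}(\mv)$ that contains the line bundles on integral
curves, and $M(L)$ is the component of $\det^{-1}(L)$ that contains such
line bundles. In positive rank, $M$ is by definition the component that
corresponds to $M^\circ_{H',S}(\mw)$, with $H'$ generic, under the
autoequivalence and Nuer's wall crossing. We use only that these two
varieties are birational. In this case $M(L)$ is any component of a fiber
of $\det|_M$.

Let $(0,c,s)$ denote $\mv$ in the first case and $\mw$ in the second, and
use the notation of Section~\ref{sub:linear} for this class $c$. Let
$J^e\to V$ be the relative Picard variety of degree $e$. By
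Lemma~\ref{lem:linear}(2) it is smooth over $V$, with irreducible fibers
$\Pic^e(C)$. Put $d=s+g-1$ and $J=J^d$.

\begin{proposition}\label{prop:big}
If $\mv$ has rank zero, then $J$ is a big open subset of $M_{H,S}(\mv)$,
which is therefore equal to $M$. For any rank, $J$ and $M$ have isomorphic
big open subsets.
\end{proposition}

\begin{proof}
Let $\mv$ have rank zero. Line bundles on integral curves are stable, so
$J$ injects into $M_{H,S}(\mv)$. Both spaces are normal of pure dimension
$2g-1$, so this map is an open immersion. The sheaves supported on curves
outside $V$ form a set of dimension at most $(g-3)+g$, by
Lemma~\ref{lem:linear}(1) and Theorem~\ref{thm:yuan}. The other sheaves
outside $J$ are direct images of line bundles on normalizations of curves
in $\Delta$, and they form a set of dimension $(g-2)+(g-1)$. So $J$ is
big. The case of positive rank follows from Theorem~\ref{thm:nuer}(1) and
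Lemma~\ref{lem:birational}.
\end{proof}

\subsection{Transition to rank one}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
Let $\mv$ have numerical class $(r,a,b,s)$, so that
$\gcd(r,a,kb,ks)=1$. The $m$-th power of the second operation in
Theorem~\ref{thm:nuer}(2) replaces $(r,a)$ by $(r+mkb,\,a+mks)$. A prime
dividing both entries divides $k(ab-rs)\neq0$, and no prime does so for
both $m=0$ and $m=1$. By the Chinese remainder theorem, the entries are
coprime for some $m$. Since $\lambda=1$, the other two operations generate
$\mathrm{SL}_2(\zz)$ on the first two coordinates. We can therefore reach
rank one.

A stable sheaf of rank one is a twisted ideal sheaf. So the corresponding
moduli space is isomorphic to $\Pic^0(S)\times\Hilb^{\mv^2/2}(S)$, and
Theorem~\ref{thm:nuer}(3) gives the birational map. Smoothness and the
dimension are given by Lemma~\ref{lem:sing}.
\end{proof}

\section{Betti numbers and fundamental group of the moduli spaces}

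\subsection{The fundamental group of \texorpdfstring{$M(L)$}{M(L)}}
\label{sub:pi1}

\begin{proposition}\label{prop:pi1}
Let $L\in P$.
\begin{enumerate}
\item The group $\pi_1(J_L)$ is an abelian quotient of $\pi_1(S)$.
\item A connected finite \'etale cover of $J_L$ stays connected over
$\Pic^d(C)$, for every $C\in V_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider
\[
Y=\{(C,x,y):C\in V_L,\ x,y\in C_{\reg},\ x\neq y\},\qquad
\psi\colon Y\to J_L,\quad(C,x,y)\mapsto\cO_C\bigl(x+(d-1)y\bigr).
\]
Since $L$ is very ample, the triples with $C\in|L|$ and $x\neq y$ in $C$
form a projective bundle over the complement of the diagonal in
$S\times S$. This bundle has two-dimensional fibers over $|L|$, so $Y$ is
big in it by Lemma~\ref{lem:linear}(1). Hence
$\pi_1(Y)=\pi_1(S)\times\pi_1(S)$. Let $\phi\colon\pi_1(S)\to\pi_1(J_L)$ be
the restriction of $\psi_*$ to the first factor.

Fix $C\in V_L$ and $y\in C_{\reg}$, and put $C^*=C_{\reg}\setminus\{y\}$.
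The Abel--Jacobi map $\alpha\colon C^*\to\Pic^d(C)$, $x\mapsto\psi(C,x,y)$,
factors through $Y$ with $y$ constant. So, for compatible base points,
the two compositions
\begin{equation}\label{eq:square}
\pi_1(C^*)\xrightarrow{\ \alpha_*\ }\pi_1(\Pic^d(C))\longrightarrow\pi_1(J_L),
\qquad
\pi_1(C^*)\longrightarrow\pi_1(S)\xrightarrow{\ \phi\ }\pi_1(J_L)
\end{equation}
are equal.

(1) Take $C$ general. Then $\alpha_*$ is onto, because
$\pi_1(\Pic^d(C))=H_1(C,\zz)$. The map $J_L\to V_L$ is smooth with
irreducible fibers, so
$\pi_1(\Pic^d(C))\to\pi_1(J_L)\to\pi_1(V_L)$ is exact
\cite[Lemma~1.5(C)]{Nor83}. The last group is trivial, since $V_L$ is big
in a projective space. So $\pi_1(J_L)$ is abelian, and $\phi$ is onto by
\eqref{eq:square}.

(2) Through $\phi$, a connected finite cover of $J_L$ determines a
connected finite cover $S'\to S$. By \eqref{eq:square} the two covers
have the same pullback to $C^*$, and this pullback is connected by
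Lemma~\ref{lem:preimage}. So the monodromy group of the cover over
$\Pic^d(C)$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The variety $M(L)$ is normal by Lemma~\ref{lem:split}, and $J_L$ is a
dense open subset of it. Hence $\pi_1(J_L)\to\pi_1(M(L))$ is onto
\cite[Proposition~2.10]{Kol95}. Apply Proposition~\ref{prop:pi1}(1).
\end{proof}

\subsection{First two Betti numbers of \'etale covers of
\texorpdfstring{$M$}{M}}\label{sub:covers}

The proof of Theorem~\ref{thm:C} rests on a computation for a single
curve.

\begin{lemma}\label{lem:pairs}
For a smooth projective curve $C$ of genus $g$, the map
$\Conf(C)\to\Pic^2(C)$, $\{x,y\}\mapsto\cO_C(x+y)$, induces isomorphisms
on $H^i$ for $i\leq2$.
\end{lemma}

\begin{proof}
Let $\delta\subset C\times C$ be the diagonal. The Gysin map
$H^{i-2}(\delta)\to H^i(C\times C)$ is injective, since pushforward along
a projection is a left inverse. Taking invariants under the involution in
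the Gysin sequence, we get
\[
H^1(\Conf(C))=H^1(C\times C)^{\mathfrak S_2},\qquad
H^2(\Conf(C))=H^2(C\times C)^{\mathfrak S_2}/\qq[\delta].
\]
The sum map $C\times C\to\Pic^2(C)$ pulls $\beta\in H^1(C)$ back to
$\beta\otimes1+1\otimes\beta$, which settles degree one. In degree two
the invariants are $\bigwedge^2H^1(C)\oplus\qq$, the first summand lying
in $H^1(C)\otimes H^1(C)$. The space $H^2(\Pic^2(C))=\bigwedge^2H^1(C)$
projects isomorphically to that summand, so it embeds as a hyperplane.

It remains to see that this hyperplane misses $[\delta]$. On $\delta$ the
sum map is twice an Abel--Jacobi map, and on $C\times\{y\}$ it is an
Abel--Jacobi map. So every class $u$ in the hyperplane satisfies
$u\cdot\delta=4\,u\cdot(C\times\{y\})$. For $u=[\delta]$ this would read
$2-2g=4$.
\end{proof}

\begin{proposition}\label{prop:covers}
Let $J'\to J$ be a connected finite \'etale cover. Then $b_1(J')=4$, and
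$W_2H^2(J')$ has dimension $9$ and $h^{2,0}=1$.
\end{proposition}

\begin{proof}
\emph{The base.} The curve $A$ acts on $J$ by translations, and it acts
transitively on $P$ because $\varphi_L\neq0$. So $J\to P$ is a topological
fiber bundle, and so is $J'\to P$. The connected components of the fibers
of the latter form a connected finite \'etale cover $P'\to P$. Let
$\BB',V',U',\Delta'$ be the base changes to $P'$. By
Proposition~\ref{prop:pi1}(2), the smooth morphism $J'\to V'$ has
connected, hence irreducible, fibers.

\emph{The space of pairs.} Let $\bar I$ be the variety of pairs
$(C,\{x,y\})$ with $C\in\BB'$ and $\{x,y\}\in\Conf(C)$, and let $I$ be its
part over $V'$. The map $\bar I\to\BB'$ is flat, so $I$ is big in
$\bar I$. By very ampleness, $\bar I$ is a $\ps^{g-4}$-bundle over
$P'\times\Conf(S)$. The diagonal of $S\times S$ has codimension two, so
$H^i(\Conf(S))=H^i(S\times S)^{\mathfrak S_2}$ for $i\leq2$. By
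Lemma~\ref{lem:big}, the K\"unneth formula and the projective bundle
formula,
\begin{equation}\label{eq:I}
H^1(I)=H^1(P')\oplus H^1(S),\qquad
H^2(I)=\textstyle\bigwedge^2H^1(I)\oplus H^2(S)\oplus\qq(-1).
\end{equation}
Thus $b_1(I)=4$, and $H^2(I)$ is pure of dimension $6+2+1=9$ with
$h^{2,0}=1$.

\emph{Over smooth curves.} Over $U'$ we have morphisms of topological
fiber bundles
\[
I_{U'}\longrightarrow J^2_{U'}\longrightarrow J^0_{U'}
\longleftarrow J^d_{U'}\longleftarrow J'_{U'}.
\]
The first is the map of Lemma~\ref{lem:pairs}, and the last is the given
cover. The middle two send a line bundle $\mathcal N$ of degree $e$ on $C$
to $\mathcal N^{\otimes(H\cdot c)}\otimes\cO_C(-eH)$. On fibers, the last
three maps are connected finite covers of complex tori, so they are
isomorphisms on rational cohomology. By Lemmas~\ref{lem:pairs}
and~\ref{lem:leray}, we obtain isomorphisms of mixed Hodge structures
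\begin{equation}\label{eq:open}
H^i(I_{U'})\cong H^i(J'_{U'}),\qquad i\leq2.
\end{equation}

\emph{The discriminant.} Let $Z$ be $I$ or $J'$. The map $Z\to V'$ is
flat with irreducible fibers. By Lemma~\ref{lem:linear}(3), the preimage
$D$ of $\Delta'$ is an irreducible divisor. To see that $[D]\neq0$, take a
general pencil $\ps^1\subset V'$ and two of its base points $x,y$. The
pencil lifts to $I$ by $C\mapsto\{x,y\}$. It lifts to $J$ by
$C\mapsto\cO_C(dx)$, and then to $J'$ because $\ps^1$ is simply connected.
The lifted curve meets $D$ and is not contained in it, so $[D]\neq0$.
Lemma~\ref{lem:divisor} now gives $H^1(Z)\cong H^1(Z_{U'})$ and an exact
sequence
\[
0\longrightarrow\qq(-1)\longrightarrow W_2H^2(Z)\longrightarrow
W_2H^2(Z_{U'})\longrightarrow0 .
\]
By \eqref{eq:open}, $b_1(J')=b_1(I)$, and $W_2H^2(J')$ has the same Hodge
numbers as $W_2H^2(I)$. These were found in \eqref{eq:I}.
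\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $W$ be a big open subset common to $M$ and $J$
(Proposition~\ref{prop:big}). Its preimage $W'$ in the normal connected
variety $M'$ is connected. Since $\pi_1(W)=\pi_1(J)$, the cover $W'\to W$
extends to a connected finite \'etale cover $J'\to J$. By
Theorem~\ref{thm:nuer}(1) and Lemma~\ref{lem:sing}, Lemma~\ref{lem:big}
applies to $M'$. It gives $H^i(M')\cong H^i(W')\cong H^i(J')$ for
$i\leq2$, and shows that $H^2(M')$ is pure of weight two. Now use
Proposition~\ref{prop:covers}.
\end{proof}

\subsection{First two Betti numbers of \texorpdfstring{$M(L)$}{M(L)} and
of its Albanese fibers}\label{sub:betti}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Take $N=M(L)$ and $F$ as in Lemma~\ref{lem:split}. Theorem~\ref{thm:C}
applies to $M$ itself, to $T_1\times M(L)$ and to $T\times F$. By the
K\"unneth formula,
\begin{align*}
4&=2+b_1(M(L)), & 9&=1+2b_1(M(L))+b_2(M(L)),\\
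4&=4+b_1(F), & 9&=6+4b_1(F)+b_2(F).
\end{align*}
So $M(L)$ has Betti numbers $(2,4)$ and $F$ has Betti numbers $(0,3)$.
Since $b_1(F)=0$, Lemma~\ref{lem:split} shows that $F$ is an Albanese
fiber of $M(L)$ and that all the others are isomorphic to it.
\end{proof}

\subsection{Hodge structure and Calabi--Yau covers}\label{sub:hodge}

A finite cover is \emph{quasi-\'etale} if it is \'etale in codimension
one. A normal projective variety is \emph{Calabi--Yau} if it has canonical
singularities and trivial canonical sheaf, and no quasi-\'etale cover of it
carries a nonzero reflexive form of degree strictly between $0$ and the
dimension. The tangent sheaf is \emph{strongly stable} if its reflexive
pullback to any quasi-\'etale cover is slope stable for every choice of
ample classes. This holds for Calabi--Yau varieties
\cite[Proposition~8.20]{GKP16}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
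By Theorem~\ref{thm:C}, $H^2(T\times F)=H^2(T)\oplus H^2(F)$ is pure with
$h^{2,0}=1=h^{2,0}(T)$. So $H^2(F)$ is pure of type $(1,1)$.

Since $T\times F\to M$ is \'etale, $F$ is terminal and l.c.i., with
singular locus of codimension at least four. By Lemma~\ref{lem:big},
$H^2(F_{\reg})$ is also of type $(1,1)$. Let $\widehat F\to F$ be a
resolution that is an isomorphism over $F_{\reg}$. The kernel of
$H^2(\widehat F)\to H^2(F_{\reg})$ is spanned by divisor classes, so
$H^{2,0}(\widehat F)=0$. Reflexive forms on a klt variety extend to a
resolution \cite[Theorem~1.4]{GKKP11}. Hence $H^0(F,\Omega_F^{[2]})=0$.

Now let $\lambda_S=\ell(\mv)=1$ and $n=\mv^2/2$. By
\cite[Theorem~3.5]{OS11}, $\Hilb^n(S)$ has a finite \'etale cover that is
the product of an elliptic curve and a simply connected projective
manifold $Z$ with $\omega_Z\cong\cO_Z$ and $h^{j,0}(Z)=0$ for
$0<j<\dim Z$. By Theorem~\ref{thm:A}(3) and Lemma~\ref{lem:birational},
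$M$ shares a big open subset $W$ with $\Pic^0(S)\times\Hilb^n(S)$. So $W$
has a finite \'etale cover $\widetilde W$ that is big in $T'\times Z$, for
an abelian surface $T'$.

The target of $\mu$ is an abelian surface, so the pullback of $\mu$ to
$\widetilde W$ extends to $T'\times Z$. As $Z$ is simply connected, it
factors through a map from $T'$, which is dominant and therefore finite.
Restrict to a general fiber of $\mu$, whose components are translates of
$F$. We find that a big open subset $Z^\circ\subset Z$ is a finite \'etale
cover of a big open subset $F^\circ\subset F_{\reg}$.

Let $\widetilde F$ be the normalization of $F$ in $\cc(Z)$. Then
$\widetilde F\to F$ is quasi-\'etale and $Z^\circ$ is big in
$\widetilde F$. So $\widetilde F$ has trivial canonical sheaf and the same
reflexive forms as $Z$. It is klt \cite[Proposition~5.20]{KM98} with
Cartier canonical class, hence canonical. Since $Z^\circ$ is smooth and
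simply connected, purity of the branch locus shows that $\widetilde F$ has
no nontrivial connected quasi-\'etale cover. Thus $\widetilde F$ is
Calabi--Yau.

For the same reason, $\widetilde F$ dominates every connected
quasi-\'etale cover $F'$ of $F$. A subsheaf violating the stability of
$\cT_{F'}$ would pull back to one violating the stability of
$\cT_{\widetilde F}$. So $\cT_F$ is strongly stable.
\end{proof}

\appendix
\section{Cohomological tools}\label{app}

The following facts are standard. Forms of the first two also appear in
\cite[Appendix~A]{Pis26}.

\begin{lemma}\label{lem:big}
Let $Z$ be an irreducible l.c.i.\ variety that is smooth or has singular
locus of codimension at least four. Let $W\subset Z_{\reg}$ be big in $Z$.
Then $H^i(Z)\cong H^i(W)$ for $i\leq2$. If $Z$ is projective, then
$H^2(Z)$ is pure of weight two.
\end{lemma}

\begin{proof}
The complex $\qq_Z[\dim Z]$ is perverse \cite[Theorem~5.1.20]{Dim04}. So
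$H^i_\Sigma(Z)=0$ for a closed set $\Sigma$ and
$i<\operatorname{codim}\Sigma$. This gives $H^i(Z)\cong H^i(Z_{\reg})$ for
$i\leq2$. The complement of $W$ in the manifold $Z_{\reg}$ has real
codimension at least four, so removing it does not change these groups.
Finally, $H^2$ has weights at most two for a projective variety and at
least two for a smooth one.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $D$ be an irreducible divisor in a smooth variety $Z$, with
$[D]\neq0$ in $H^2(Z)$. Then $H^1(Z)\cong H^1(Z\setminus D)$, and
$W_2H^2(Z)\to W_2H^2(Z\setminus D)$ is onto with kernel $\qq[D]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:big} we may delete the singular locus of $D$. In the
Gysin sequence
\[
0\to H^1(Z)\to H^1(Z\setminus D)\to\qq(-1)\to H^2(Z)\to H^2(Z\setminus D)
\to H^1(D)(-1),
\]
the map from $\qq(-1)$ is injective and the last term has weights at
least three. The functor $W_2$ is exact.
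\end{proof}

\begin{lemma}\label{lem:leray}
Let $f_j\colon Z_j\to U$, $j=1,2$, be topological fiber bundles over a
manifold. If a map $Z_1\to Z_2$ over $U$ induces isomorphisms on $H^i$ of
the fibers for $i\leq2$, then it does so for the total spaces.
\end{lemma}

\begin{proof}
The map $\tau_{\leq2}Rf_{2*}\qq\to\tau_{\leq2}Rf_{1*}\qq$ is an
isomorphism, and $H^i(Z_j)=H^i(U,\tau_{\leq2}Rf_{j*}\qq)$ for $i\leq2$.
\end{proof}

\begin{lemma}\label{lem:birational}
Birational projective varieties $Z_1,Z_2$ with terminal singularities and
torsion canonical class have isomorphic big open subsets.
\end{lemma}

\begin{proof}
Let $Z$ be a common resolution, and choose $m>0$ with $mK_{Z_j}\sim0$ for
$j=1,2$. Then $|mK_Z|$ has a single member. By terminality, its components
are exactly the exceptional divisors of $Z\to Z_j$, for either $j$. So the
two maps contract the same divisors.
\end{proof}

\end{document}
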